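\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defi}[thrm]{Definition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\IR}{\mathbb R}
\newcommand{\IRn}{\mathbb R^n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capac}{\operatorname{cap}}

\title[The Wiener Criterion at $\infty$ for Quasilinear Equations]{The Wiener Criterion at $\infty$ for Quasilinear Degenerate Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Wiener criterion at $\infty$ for equations of $p$-Laplace type with an arbitrary $p$-admissible weight. For every $1<p<\infty$ it decides whether $\infty$ has null $\A$-harmonic measure, and whether data with a limit at $\infty$ determine a unique bounded solution. For strongly monotone equations and $p$ in an explicit interval around $2$, it decides uniqueness for all bounded continuous data. For the weights $|x|^\gamma$ in the plane this interval is $(1,\infty)$. For parabolic weights, including $|x|^\gamma$ with $-n<\gamma\le p-n$, bounded solutions are always unique, and a second test decides whether the fundamental singularity at $\infty$ is removable.
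\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

We study when the Dirichlet problem
\begin{equation}\label{DP}\tag{DP}
\left\{\begin{array}{rll}
\nabla\cdot\A(x,\nabla u)&=0&\quad\text{in }\Omega,\\[3pt]
u&=f&\quad\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in an unbounded open set $\Omega\subset\IRn$, $n\ge2$, has only one solution although nothing is prescribed at $\infty$. Here $f$ lies in the space $C_b(\partial\Omega)$ of bounded continuous functions, $1<p<\infty$, and $\A$ is a Carath\'eodory map satisfying, for a.e.\ $x$, all $\xi\ne\xi'$ and all $t\ne0$,
\begin{equation}\label{structure}
\begin{gathered}
\A(x,\xi)\cdot\xi\ge\Lambda^{-1}w(x)|\xi|^p,\qquad |\A(x,\xi)|\le\Lambda w(x)|\xi|^{p-1},\\
(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')>0,\qquad \A(x,t\xi)=t|t|^{p-2}\A(x,\xi).
\end{gathered}
\end{equation}
The weight $w$ is $p$-admissible in the sense of \cite{HKM}. Thus $\mathrm d\mu=w\dd x$ is doubling, supports the $(p,p)$-Poincar\'e inequality on balls, and for some $\kappa>1$ and all balls $D$ of radius $\rho$,
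\begin{equation}\label{sobolev}
\Big(\fint_D|\varphi|^{\kappa p}\dd\mu\Big)^{1/\kappa}\le C\rho^p\fint_D|\nabla\varphi|^p\dd\mu\qquad\text{for all }\varphi\in C_c^\infty(D).
\end{equation}
Examples are the Muckenhoupt $A_p$ weights and $|x|^\gamma$, $\gamma>-n$. Abdulla and Brazke \cite{AB} settled the question for linear equations with $w=|x|^\gamma$, $\gamma>2-n$. We allow every admissible weight and nonlinear equations. The main difficulty comes from data that oscillate at $\infty$, since without linearity these cannot be reduced to $f=0$.

\medskip

The statements need some terminology. Let $B_r=\{|x|<r\}$. The capacity of a compact subset $K$ of a ball $B$ is
\[
\capac(K,B)=\inf\Big\{\int_B|\nabla\varphi|^p\dd\mu:\varphi\in C_c^\infty(B),\ \varphi\ge1\text{ on }K\Big\},
\]
and ``q.e.'' means outside a set of capacity zero. Continuous weak solutions in $H^{1,p}_\loc(\mu)$ are called $\A$-harmonic. The $\A$-superharmonic and $\A$-subharmonic functions are defined by comparison with them, as in \cite[Chapter 7]{HKM}. A \emph{solution} of \eqref{DP} is an $\A$-harmonic function in $\Omega$ which is bounded on bounded sets and tends to $f(x)$ at q.e.\ $x\in\partial\Omega$. The boundary $\partial\Omega$ never includes $\infty$. We assume throughout that $E=\Omega^c$ has positive capacity. Otherwise all constants solve \eqref{DP} and all the tests below vanish.

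The $\A$-harmonic measure $\omega$ of $\infty$ is the upper Perron solution in $\Omega$ with data $0$ on $\partial\Omega$ and $1$ at $\infty$. The next two definitions follow \cite{A07,A12,AB}.

\begin{defi}
The point $\infty$ is regular for $\Omega$ if $\omega\equiv0$, and irregular otherwise.
\end{defi}

\begin{defi}
The set $E$ is $\A$-thin at $\infty$ if it is bounded, or if some $\A$-superharmonic function $s$ in $\IRn$, bounded from below, satisfies
\[
\liminf_{x\to\infty}s(x)<\liminf_{E\ni x\to\infty}s(x).
\]
Otherwise $E$ is $\A$-thick at $\infty$.
\end{defi}

The lower bound is needed, since otherwise a linear function would make a half-space thin for the Laplacian. Put $E_0=E\cap\overline B_1$ and $E_k=E\cap\{2^{k-1}\le|x|\le2^k\}$ for $k\ge1$. Define
\[
c_k=\capac(E_k,B_{2^{k+1}}),\qquad a_k=2^{-kp}\mu(B_{2^k}),\qquad \Phi(r)=\sum_{k\ge0,\ 2^k\le r}a_k^{-1/(p-1)}.
\]
The weight is \emph{hyperbolic} if $\Phi$ is bounded, and \emph{parabolic} otherwise.

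One part of the theorem uses an extra hypothesis. We say that \textbf{(H)} holds if
\begin{equation}\label{strong}
\begin{aligned}
(\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}w(x)(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|\A(x,\xi)-\A(x,\xi')|&\le\Lambda w(x)(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,
\end{aligned}
\end{equation}
and $|p-2|<p/q$, where either
\begin{enumerate}
\item[(a)] $q=p\kappa/(\kappa-1)$ with $\kappa$ as in \eqref{sobolev}, or
\item[(b)] $q=n-1$, and $\sup w\le C\inf w$ on $\{r\le|x|\le2r\}$, uniformly in $r\ge1$.
\end{enumerate}
Linear equations and the weighted $p$-Laplace equation satisfy \eqref{strong}. The main result is the following.

\begin{thrm}\label{main}
For every $1<p<\infty$ and every $p$-admissible weight, the following conditions are equivalent:
\begin{enumerate}
\item $\infty$ is regular for $\Omega$.
\item \eqref{DP} has exactly one bounded solution for every $f\in C_b(\partial\Omega)$ that has a limit at $\infty$ (no restriction if $\partial\Omega$ is bounded).
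\item The Wiener integral
\begin{equation}\label{integral}
\int_1^\infty\bigg(\frac{\capac(E\cap\overline B_t,B_{2t})}{\capac(\overline B_t,B_{2t})}\bigg)^{1/(p-1)}\frac{\mathrm dt}t
\end{equation}
diverges.
\item The Wiener sum
\begin{equation}\label{sum}
\sum_{k=0}^\infty\bigg(\frac{c_0+\dots+c_k}{a_k}\bigg)^{1/(p-1)}
\end{equation}
diverges.
\end{enumerate}
If they fail, \eqref{DP} has infinitely many bounded solutions for every $f\in C_b(\partial\Omega)$. If $w$ is parabolic, they always hold. If $w$ is hyperbolic, they are equivalent to:
\begin{enumerate}
\item[(5)] $E$ is $\A$-thick at $\infty$.
\end{enumerate}
If $w$ is parabolic, or if \textup{(H)} holds, they are equivalent to:
\begin{enumerate}
\item[(6)] \eqref{DP} has exactly one bounded solution for \textbf{every} $f\in C_b(\partial\Omega)$.
\end{enumerate}
\end{thrm}

For linear equations (H) always holds, and \eqref{sum} equals $\sum_kc_k\sum_{j\ge k}a_j^{-1}$. When $w=|x|^\gamma$ with $\gamma>2-n$, the inner sum is comparable to $2^{-k(n+\gamma-2)}$, and we recover the theorem of \cite{AB}. Borel data are then handled by linearity, as in \cite[Proposition 3.1]{AB}.

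For $w=|x|^\gamma$ the condition on $p$ in (H) becomes $|p-2|<p/(n-1)$. It holds for every $p$ if $n=2$, and for $4/3<p<4$ if $n=3$. We do not know whether (3) implies (6) for hyperbolic weights when (H) fails.

For parabolic weights the shape of $E$ matters only for unbounded solutions. The next theorem treats solutions that grow at most like $\Phi$, which is the rate of the fundamental solution.

\begin{thrm}\label{singular}
Let $1<p<\infty$, let $w$ be parabolic and let $f\in C_b(\partial\Omega)$. Then \eqref{DP} has exactly one solution (resp.\ infinitely many solutions) with $u(x)=O(\Phi(|x|))$ as $x\to\infty$ if and only if
\begin{equation}\label{singularsum}
\sum_{k=0}^\infty\Phi(2^k)^{p-1}c_k
\end{equation}
diverges (resp.\ converges).
\end{thrm}

Together the two theorems settle the range $-n<\gamma\le2-n$, $p=2$, left open in \cite{AB}. There $\infty$ is always regular. For $\gamma<2-n$ the series $\sum2^{-k(n+\gamma-2)}c_k$ of \cite{AB} instead decides uniqueness in the class $O(|x|^{2-n-\gamma})$. For $\gamma=2-n$ the series $\sum kc_k$ decides uniqueness in the class $O(\log|x|)$.

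\subsection{Historical remarks}
Wiener's test for finite boundary points \cite{W} was carried over to measurable coefficients in \cite{LSW} and to degenerate linear equations in \cite{FJK}. For quasilinear equations it is due to Maz'ya \cite{Maz} and Kilpel\"ainen and Mal\'y \cite{KM}, and with weights to \cite{HKM,Mik}. Abdulla introduced the present notion of regularity of $\infty$. He characterised it for the Laplacian \cite{A07} and for uniformly elliptic linear equations \cite{A12}. The linear case of Theorem \ref{singular} with $n=2$ and $w=1$ is also his \cite{A18}. A sequel on $\gamma\le2-n$ is announced in \cite{AB}, but we have not seen it. Bj\"orn, Bj\"orn and Manolis \cite{BBM} treat a different question, namely whether a value prescribed at $\infty$ is attained.

The closest nonlinear result is due to Hao \cite{Hao}, who characterises $p$-massive subsets of graphs with doubling and a Poincar\'e inequality. The equivalence (1)$\Leftrightarrow$(3) is the continuous counterpart of that theorem. In \cite{Hao} massiveness is shown to be equivalent to the existence of two bounded solutions \emph{with different suprema}. This leaves open whether bounded solutions are unique in a non-massive set. The implication (3)$\Rightarrow$(6) answers this question in our setting under (H). We know of no earlier such result for hyperbolic weights and $p\ne2$, even in a half-space. For comparison and uniqueness under parabolicity assumptions, see \cite{HPV,Han}. Series like \eqref{singularsum}, without the exponent $1/(p-1)$, describe exceptional sets in the asymptotics of superharmonic functions in \cite{MQ,LMQZ}.

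The obstacle to (6) is that no Harnack inequality is available for the difference of two solutions $u,v$. We work instead with the convex hull of the points $(u(x),v(x))$. A counting argument shows that at every scale it has an approximate corner of fixed angle. Near such a corner, a combination of $u$ and $v$ obeys the usual estimates for supersolutions.

Several ingredients are borrowed. Composing a solution with a concave function to obtain a strict supersolution is classical. Hara \cite{Hara} uses monotonicity in a related way, to bound the gradients of two solutions on superlevel sets of their quotient. The choice of good spheres follows Bella and Sch\"affner \cite{BS}. The passage from a weak Harnack inequality to a capacity bound follows Gariepy and Ziemer \cite{GZ}, and our use of Wolff potentials follows \cite{KM}.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n,p,\Lambda$ and $w$, and $a\approx b$ if also $b\lesssim a$. We abbreviate $\A(x,\xi)$ to $\A(\xi)$ and $\Phi(2^k)$ to $\Phi_k$. Doubling gives $a_{k+1}\approx a_k$ and $\Phi_{k+1}\approx\Phi_k$. A \emph{cut-off} is a non-negative Lipschitz function with compact support. We often use the cut-offs $\eta_k(x)=\min\{1,(2-2^{1-k}|x|)_+\}$, which equal $1$ on $B_{2^{k-1}}$ and vanish outside $B_{2^k}$.

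\section{Preliminaries}

\subsection{Preliminaries in Potential Theory}
We use the following known facts. The first four are in \cite[Chapters 2--4, 6, 7 and 9]{HKM}.

\begin{enumerate}
\item[(P1)] Capacity is monotone, subadditive and outer regular, and $\capac(\overline B_r,B_{2r})\approx r^{-p}\mu(B_r)$. For $K\subset\overline B_r$ and $2\le N\le16$ we have $\capac(K,B_{2r})\approx\capac(K,B_{Nr})$. Quasicontinuous functions in $H_0^{1,p}(B)$ that are at least $1$ q.e.\ on $K$ are admissible for $\capac(K,B)$. Closed sets of capacity zero do not disconnect $\IRn$.

\item[(P2)] A locally bounded $\A$-subharmonic function $V$ is a quasicontinuous subsolution in $H^{1,p}_\loc$. Its Riesz measure $\nu\ge0$ is defined by $\int\varphi\dd\nu=-\int\A(\nabla V)\cdot\nabla\varphi\dd x$. Relatively closed sets of capacity zero are removable for such functions. Hence, if $u$ solves \eqref{DP} and $f<\tau$ on $\partial\Omega\cap O$ with $O$ open, then $(u-\tau)_+$ extends to an $\A$-subharmonic function in $O$ that vanishes q.e.\ on $E\cap O$.

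\item[(P3)] The upper Perron solution of a bounded function $g$ is $\A$-harmonic and lies between $\inf g$ and $\sup g$. It tends to $g(x)$ at every regular finite boundary point $x$ where $g$ is continuous. Regularity is a local property, and q.e.\ boundary point is regular. In particular $\omega$ solves \eqref{DP} with $f=0$.

\item[(P4)] Non-negative $\A$-harmonic functions satisfy Harnack's inequality, so they are constant if defined in all of $\IRn$. Locally bounded sequences of $\A$-harmonic functions have subsequences converging locally uniformly to $\A$-harmonic functions. Let $D$ be a ball of radius $\rho$. An $\A$-subharmonic $V\ge0$ in $2D$ satisfies
\begin{equation}\label{localmax}
\sup_DV\le C_\tau\Big(\fint_{2D}V^\tau\dd\mu\Big)^{1/\tau}\qquad(\tau>0).
\end{equation}
A bounded $\A$-superharmonic $s\ge0$ in $8D$ satisfies
\begin{equation}\label{weakharnack}
\Big(\fint_{4D}s^\tau\dd\mu\Big)^{1/\tau}\le C_\tau\inf_Ds\qquad(0<\tau<\kappa(p-1)).
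\end{equation}
If $s>0$, then also $\int\eta^p|\nabla s|^ps^{-1-\beta}\dd\mu\le C_\beta\int s^{p-1-\beta}|\nabla\eta|^p\dd\mu$ for $\beta>0$ and cut-offs $\eta$ in $8D$. Applying H\"older's inequality with a small $\beta$ gives
\begin{equation}\label{gradient}
\fint_D|\nabla s|^{p-1}\dd\mu\lesssim\big(\rho^{-1}\inf_Ds\big)^{p-1}.
\end{equation}

\item[(P5)] (\cite{KM}, \cite[Theorem 3.1]{Mik}.) If $s\ge0$ is $\A$-superharmonic in $B(x,3L)$ and $\nu$ is the Riesz measure of $-s$, then
\[
s(x)\lesssim\inf_{B(x,L)}s+\int_0^{2L}\bigg(\frac{\rho^p\,\nu(B(x,\rho))}{\mu(B(x,\rho))}\bigg)^{1/(p-1)}\frac{\mathrm d\rho}\rho.
\]
\end{enumerate}

Young's inequality and \eqref{structure} give
\begin{equation}\label{coercive}
w\,(|\xi|+|\xi'|)^p\lesssim(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')+w|\xi'|^p.
\end{equation}
The following lemma replaces linearity.

\begin{lemma}\label{two}
Let $u,v$ be bounded and $\A$-harmonic in an open set $O$, with
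\begin{equation}\label{bc}
\limsup_{y\to x}\,(u-v)(y)\le0\qquad\text{for q.e.\ }x\in\partial O.
\end{equation}
Let $\eps>0$, $O_\eps=\{u-v>\eps\}$ and $G=|\nabla u|+|\nabla v|$.
\begin{enumerate}
\item There is $C$ such that $\int_{O_\eps}\eta^pG^p\dd\mu\le C\int_O|\nabla\eta|^p\dd\mu$ for all cut-offs $\eta$.
\item Let $\phi$ be smooth and concave with $\frac12\le\phi'\le2$ on the range of $v$. Let $B$ be a ball such that $\zeta=(u-\phi(v))_+$ vanishes in $B\cap O\setminus O_\eps$, and put $\zeta=0$ outside $O$. Then $\zeta\in H^{1,p}_\loc(B)$. With $\Delta=\A(\nabla u)-\A(\nabla\phi(v))$, every cut-off $\eta$ in $B$ satisfies
\begin{equation}\label{basic}
\int_{\{\zeta>0\}}\eta^p\Delta\cdot\nabla\zeta\dd x+\int\eta^p\zeta|\phi''(v)||\nabla v|^p\dd\mu\lesssim\int\zeta\eta^{p-1}|\Delta||\nabla\eta|\dd x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F\subset\partial O$ where the upper limit in \eqref{bc} is at least $\eps$ is closed and has capacity zero. If $\eta$ vanishes near $F$, then $\zeta\eta^p$ has compact support in $O$. Test the equation for $u$ with $\zeta\eta^p$ and the equation for $v$ with $\phi'(v)^{p-1}\zeta\eta^p$, and subtract. By homogeneity,
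\[
\int\Delta\cdot\nabla(\zeta\eta^p)\dd x=(p-1)\int\phi'(v)^{p-2}\phi''(v)\zeta\eta^p\,\A(\nabla v)\cdot\nabla v\dd x.
\]
This gives \eqref{basic} for such $\eta$. An arbitrary cut-off is the limit, in $H^{1,p}$ and boundedly a.e., of cut-offs $\eta(1-\chi_i)$ with $\chi_i=1$ near $F\cap\operatorname{supp}\eta$.

For (1), apply the above with $\eps/4$ in place of $\eps$ and $\phi(s)=s+\eps/2-\sigma s^2$. Here $\sigma>0$ is so small that $\phi(v)\ge v+\eps/4$ and $\frac12\le\phi'(v)\le2$. Since $\zeta$ is bounded, \eqref{basic} and \eqref{coercive} give
\[
\int\zeta\eta^pG^p\dd\mu\le C\int\zeta\eta^{p-1}G^{p-1}|\nabla\eta|\dd\mu.
\]
Hence $\int\zeta\eta^pG^p\dd\mu\le C\int_O|\nabla\eta|^p\dd\mu$. By Fatou's lemma this extends to all cut-offs, and $\zeta\ge\eps/2$ on $O_\eps$. So (1) holds.

By (1), $G\mathbf 1_{O_\eps}\in L^p_\loc(\IRn,\mu)$. The same approximation now shows that $\zeta\in H^{1,p}_\loc(B)$ and that \eqref{basic} holds for all $\eta$.
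\end{proof}

The last step applies equally to the other truncated functions of $(u,v)$ used below. If such a function is constant outside $O_\eps$, its continuation by that constant is in $H^{1,p}_\loc(B)$ and is continuous off $F$.

\begin{coro}\label{comparison}
Let $u,v$ be as in Lemma \ref{two}. If $O$ is bounded, or if $w$ is parabolic and $O^c$ has positive capacity, then $u\le v$.
\end{coro}

\begin{proof}
If $O$ is bounded, take $\eta=1$ on $O$. If $w$ is parabolic, take $\eta=S^{-1}\sum_{k=j}^la_k^{-1/(p-1)}\eta_k$ with $S=\Phi_l-\Phi_{j-1}$. Then $\eta=1$ on $B_{2^{j-1}}$, and $\int|\nabla\eta|^p\dd\mu\lesssim S^{1-p}\to0$ as $l\to\infty$.

In both cases $G=0$ a.e.\ in $O_\eps$. If $O_\eps\ne\emptyset$, then $u-v$ is a positive constant on some component of $O$. By \eqref{bc} the boundary of this component has capacity zero. By (P1) that boundary contains $O^c$, a contradiction.
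\end{proof}

\begin{lemma}\label{existence}
Let $f\in C_b(\partial\Omega)$.
\begin{enumerate}
\item Let $u_L$, $L\to\infty$, be $\A$-harmonic in $\Omega\cap B_L$ with boundary values $f$ q.e.\ on $\partial\Omega\cap B_L$. Assume they are eventually uniformly bounded on each bounded set. Then a subsequence converges locally uniformly to a solution of \eqref{DP}.
\item If $U\ge0$ solves \eqref{DP} with zero data, there is a solution $u$ with data $f$ such that $|u-U|\le\|f\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (P4), only the boundary values of the limit need checking. Let $x_0\in\partial\Omega$ be regular, and choose $\rho$ with $|f-f(x_0)|\le\eps$ on $\partial\Omega\cap\overline B(x_0,\rho)$. Let $b$ be the Perron solution in $\Omega\cap B(x_0,\rho)$ with data $|x-x_0|/\rho$. Corollary \ref{comparison} gives $|u_L-f(x_0)|\le\eps+Cb$ there, with $C$ independent of large $L$. Since $b\to0$ at $x_0$, the limit function tends to $f(x_0)$.

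(2) Let $u_L$ be the upper Perron solution in $\Omega\cap B_L$ with data $f$ on $\partial\Omega$ and $U$ on $\Omega\cap\partial B_L$. Then $-\|f\|_\infty\le u_L\le U+\|f\|_\infty$. Also $u_L\ge U-\|f\|_\infty$, by (P3) and Corollary \ref{comparison}. Now apply (1).
\end{proof}

\subsection{Potential Theory in the whole space}
For $L\ge1$ let $s_L$ be the $\A$-potential of $E\cap\overline B_L$ in $B_{8L}$; see \cite[Chapters 6 and 8]{HKM}. It belongs to $H_0^{1,p}(B_{8L})$, is $\A$-superharmonic, takes values in $[0,1]$ and increases with $L$. It is $\A$-harmonic off $E\cap\overline B_L$, and equals $1$ q.e.\ on this set and everywhere in its interior. Let $\nu_L$ be the Riesz measure of $1-s_L$. It is carried by $E\cap\overline B_L$.

\begin{lemma}
For compact $K\subset B_r$ with $r\le8L$, and for $a\ge0$, $b>0$,
\begin{align}
\nu_L(K)&\lesssim\sup_{B_r}(1-s_L)^{p-1}\capac(K,B_r),\label{massupper}\\
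\int_{\{a<s_L<a+b\}}|\nabla s_L|^p\dd\mu&\lesssim b\,\nu_L(\overline B_L).\label{levelenergy}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi$ be a cut-off in $B_r$ with $\varphi\ge1$ on $K$. The function $\varphi^p(1-s_L)$ vanishes q.e.\ on $E\cap\overline B_L$, so it is a test function for the equation off this set. This gives
\[
\int\varphi^p|\nabla s_L|^p\dd\mu\lesssim\sup_{B_r}(1-s_L)^p\int|\nabla\varphi|^p\dd\mu.
\]
Since $\nu_L(K)\le\int\varphi^p\dd\nu_L\lesssim\int\varphi^{p-1}|\nabla s_L|^{p-1}|\nabla\varphi|\dd\mu$, H\"older's inequality yields \eqref{massupper}. For \eqref{levelenergy}, test with $\min\{(s_L-a)_+,b\}$.
\end{proof}

Next let $V\ge0$ be a locally bounded $\A$-subharmonic function in $\{|x|>R\}$ that vanishes q.e.\ on $E$ there. Let $\nu$ be its Riesz measure. For $k\ge1$ with $2^{k-2}>R$ put
\begin{gather*}
A_k=\{2^{k-2}<|x|<2^{k+1}\},\qquad F_k=-\int\A(\nabla V)\cdot\nabla\eta_k\dd x,\\
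M_k=\max_{|x|=2^k}V,\qquad M_k^*=\max\{M_{k-2},M_{k+1}\}.
\end{gather*}
By the maximum principle, $V\le M_k^*$ in $A_k$.

\begin{lemma}\label{ladder}
We have $|F_k|\lesssim a_k(M_k^*-M_k)^{p-1}$ and $M_k^{p+1}c_k\lesssim(M_k^*)^2\,\nu(A_k)$.
\end{lemma}

\begin{proof}
The function $s=M_k^*-V$ is non-negative and $\A$-superharmonic in $A_k$. It takes the value $M_k^*-M_k$ somewhere on $\{|x|=2^k\}$. Cover the connected set $\{2^{k-1}\le|x|\le2^k\}$ by a bounded number of balls $D$ of radius $2^{k-6}$ centred in it. By \eqref{weakharnack}, the infima of $s$ over intersecting balls are comparable. Thus $\inf_Ds\lesssim M_k^*-M_k$ for every $D$, and \eqref{gradient} gives the first claim.

For the second claim assume $M_k>0$. Let $h$ be $\A$-harmonic in $A_k$ with $h-V\in H_0^{1,p}(A_k)$. Then $V\le h\le M_k^*$, and $h\gtrsim M_k$ on $\{2^{k-1}\le|x|\le2^k\}$ by Harnack's inequality. Put
\[
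\phi(s)=\tfrac12(s+s^2/M_k^*),\qquad\zeta=(\phi(h)-V)_+.
\]
Since $h/2\le\phi(h)\le h$, we have $\zeta\in H_0^{1,p}(A_k)$, $\zeta\le M_k^*$, and $\zeta\gtrsim M_k$ q.e.\ on $E_k$. Test the equation for $h$ with $\phi'(h)^{p-1}\zeta$, and use $-\int\A(\nabla V)\cdot\nabla\zeta\dd x\le M_k^*\nu(A_k)$. This gives
\[
\int\big(\A(\nabla\phi(h))-\A(\nabla V)\big)\cdot\nabla\zeta\dd x+\frac1{M_k^*}\int\zeta|\nabla h|^p\dd\mu\lesssim M_k^*\nu(A_k).
\]
By \eqref{coercive} and $\zeta\le M_k^*$, it follows that $\int\zeta|\nabla\zeta|^p\dd\mu\lesssim(M_k^*)^2\nu(A_k)$. Now use a multiple of $\zeta^{1+1/p}$ as an admissible function for $c_k$.
\end{proof}

If $V$ is $\A$-subharmonic in all of $\IRn$, then $M_k$ is non-decreasing and $F_k=\int\eta_k\dd\nu$. Hence
\begin{equation}\label{growth}
\nu(B_{2^{k-1}})^{1/(p-1)}a_k^{-1/(p-1)}\lesssim M_{k+1}-M_k.
\end{equation}
If in addition $V$ is not constant, then $\nu\ne0$ by (P4).

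\subsection{Wiener Integral}\label{sec:wiener}
Write \eqref{integral} as $\int_1^\infty\delta(t)\,\mathrm dt/t$. By (P1), $\delta(t)\lesssim\delta(t')$ for $t\le t'\le2t$. So the integral converges if and only if $\sum_k\delta(2^k)<\infty$. Subadditivity gives
\[
\delta(2^k)^{p-1}\lesssim(c_0+\dots+c_k)/a_k.
\]
Hence convergence of \eqref{sum} implies convergence of \eqref{integral}. The converse is part of Proposition \ref{converges}.

\section{Proof of the Main Theorems}

The proof is divided into four propositions, followed by the proof of Theorem \ref{singular}. The first proposition shows that a bounded subsolution vanishing on $E$ must tend to zero unless the Wiener sum converges.

\begin{prop}\label{necessity}
Let $w$ be hyperbolic. Let $V\ge0$ be bounded and $\A$-subharmonic in $\{|x|>R\}$, and vanish q.e.\ on $E$ there. If $\limsup_{x\to\infty}V(x)>0$, then \eqref{sum} converges.
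\end{prop}

\begin{proof}
The maximum principle gives $M_j\le\max\{M_i,M_l\}$ for $i<j<l$. So $M_k$ is eventually monotone, its limit is positive, and $\sum_k(M_k^*-M_k)<\infty$. By Lemma \ref{ladder}, $c_j\le C\nu(A_j)$ for large $j$, with $C$ depending on $V$. For a fixed large $i$ and all $k\ge i+2$ we obtain
\[
\sum_{j=i+2}^kc_j\le C\int(\eta_{k+2}-\eta_i)\dd\nu=C(F_{k+2}-F_i)\le C+Ca_k(M_{k+2}^*-M_{k+2})^{p-1}.
\]
The $k$th term of \eqref{sum} is therefore at most $Ca_k^{-1/(p-1)}+C(M_{k+2}^*-M_{k+2})$, which is summable.
\end{proof}

The next proposition collects the consequences of convergence. The potential is estimated as in \cite{KM}; see \cite{Hao} for graphs.

\begin{prop}\label{converges}
Assume that \eqref{integral} converges. Then $w$ is hyperbolic, \eqref{sum} converges, $E$ is $\A$-thin at $\infty$, and $\infty$ is irregular. Moreover, \eqref{DP} has infinitely many bounded solutions for every $f\in C_b(\partial\Omega)$.
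\end{prop}

\begin{proof}
\textit{Step 1: The potential of $E$.} The function $s=\lim_{L\to\infty}s_L$ is $\A$-superharmonic in $\IRn$. It equals $1$ q.e.\ on $E$ and everywhere in the interior of $E$. We claim that $\inf s=0$.

Let $r\ge1$ and $L>2r$. By the weak type inequality for the maximal function, there is $x\in B_r$ with
\[
\frac{\nu_L(B(x,\rho))}{\mu(B(x,\rho))}\lesssim\frac{\nu_L(B_{2r})}{\mu(B_r)}\qquad\text{for all }\rho\le r.
\]
By \eqref{massupper}, $\nu_L(\overline B_t)\lesssim\capac(E\cap\overline B_t,B_{2t})$ for $t\le4L$. So the integral in (P5) is at most a constant times $\delta(2r)+\int_r^{2L}\delta(2\rho)\,\mathrm d\rho/\rho$.

Let $b=\inf_{B(x,L)}s_L$. If $b>0$, then $\min\{s_L/b,1\}$ is admissible for $\capac(\overline B_{L/2},B_{8L})$, and \eqref{levelenergy} gives $b\lesssim\delta(L)$. Altogether,
\[
\min_{\overline B_r}s_L\lesssim\int_r^\infty\delta(\rho)\frac{\mathrm d\rho}\rho.
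\]
The $s_L$ are lower semicontinuous and increasing, so the same bound holds for $s$. Letting $r\to\infty$ proves the claim. By the minimum principle, $\liminf_{x\to\infty}s=0$.

\smallskip
\textit{Step 2: The Wiener sum.} The function $V=1-s$ is bounded. It is not constant, because $E$ has positive capacity. Summing \eqref{growth} shows that $w$ is hyperbolic. Then \eqref{sum} converges by Proposition \ref{necessity}.

\smallskip
\textit{Step 3: Conclusion.} Choose compact neighbourhoods $E_k'\subset B_{2^{k+1}}$ of $E_k$ with $\capac(E_k',B_{2^{k+1}})\le c_k+2^{-k}$, disjoint from $\overline B_{2^{k-2}}$ when $k\ge1$. The closed set $E'=\bigcup_kE_k'$ satisfies
\[
\capac(E'\cap\overline B_{2^k},B_{2^{k+1}})\lesssim2+c_0+\dots+c_{k+1}.
\]
By Step 2 its Wiener integral converges. Step 1, applied to $E'$, gives an $\A$-superharmonic function $0\le s'\le1$ with $s'=1$ near $E$ and $\liminf_{x\to\infty}s'=0$. So $E$ is $\A$-thin at $\infty$.

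The function $1-s'$ lies in the lower class for the data defining $\omega$. Hence $\omega\ge1-s'$, and $\omega\not\equiv0$. Lemma \ref{existence}(2) with $U=j\omega$, $j=1,2,\dots$, gives infinitely many bounded solutions.
\end{proof}

We turn to divergence, beginning with what holds for all $p$.

\begin{prop}\label{diverges}
Assume that \eqref{integral} diverges. Then \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold. Moreover, \textup{(6)} holds if $w$ is parabolic, and \textup{(5)} holds if $w$ is hyperbolic.
\end{prop}

\begin{proof}
A bounded solution exists by Lemma \ref{existence}(2) with $U=0$. If $w$ is parabolic, it is unique by Corollary \ref{comparison}.

Let $w$ be hyperbolic. By Section \ref{sec:wiener} the sum \eqref{sum} diverges. So $E$ is unbounded, and hence so is $\partial\Omega$. Let $u$ be a bounded solution and let $\tau>\limsup_{x\to\infty}f$. By (P2) and Proposition \ref{necessity}, $(u-\tau)_+\to0$ at $\infty$. Arguing likewise with $-u$, we get
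\[
\liminf_{x\to\infty}f\le\liminf_{x\to\infty}u\le\limsup_{x\to\infty}u\le\limsup_{x\to\infty}f.
\]
If $f$ has a limit, the difference of two bounded solutions therefore tends to zero at $\infty$. It vanishes by Corollary \ref{comparison}, applied in $\Omega\cap B_L$ with $L\to\infty$.

Suppose $E$ were $\A$-thin, with $s$ as in the definition. For $\tau$ strictly between the two lower limits, $V=(\tau-s)_+$ would contradict Proposition \ref{necessity}. So (5) holds.

In both cases, uniqueness for $f=0$ gives $\omega\equiv0$.
\end{proof}

The following comparison principle is the central step.

\begin{prop}\label{nonlinear}
Assume that \textup{(H)} holds and \eqref{integral} diverges. Let $u,v$ be bounded and $\A$-harmonic in $\Omega$, and satisfy \eqref{bc} with $O=\Omega$. Then $u\le v$.
\end{prop}

\begin{proof}
Suppose that $d=\sup_\Omega(u-v)>0$. By homogeneity we may assume $|u|,|v|\le1$, so $d\le2$. Define
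\[
m_R(\lambda)=\sup_{\Omega\cap B_R}(u-\lambda v).
\]
This is convex and $1$-Lipschitz in $\lambda$, and bounded and non-decreasing in $R$. Fix $R_0\ge1$ with $m_{R_0}(1)\ge d/2$, and put
\[
I=\Big[1-\frac d{16},1+\frac d{16}\Big],\qquad\ell_0=\frac d8,\qquad t_R=\frac2{|I|}\int_I(m_{64R}-m_R)\dd\lambda.
\]
By telescoping, $\sum_{2^k\ge R_0}t_{2^k}<\infty$. We shall prove that
\begin{equation}\label{goal}
\delta(R)\le Ct\qquad\text{whenever }R\ge R_0\text{ and }t_R<t\le\ell_0/4.
\end{equation}
Then $\sum_k\delta(2^k)<\infty$, a contradiction. Constants in this proof may depend on $d$ and $q$, but not on $R$, $t$ or $\lambda$. In Steps 1--3 they are also independent of $\alpha$, $\eps$ and $\ell$.

For $x\in\Omega\cap B_{64R}$ and $\lambda\in\IR$ let
\[
D(\lambda,x)=m_{64R}(\lambda)+\lambda v(x)-u(x)\ge0.
\]
For $\lambda\in I$ and $0<\alpha\le d/16$ let
\[
Y=Y_{\lambda,\alpha}=\frac{D(\lambda+\alpha,\cdot)+D(\lambda-\alpha,\cdot)}2,\qquad X=\frac{D(\lambda+\alpha,\cdot)-D(\lambda-\alpha,\cdot)}2.
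\]
Then $Y+u-\lambda v$ and $X-\alpha v$ are constant, and
\begin{equation}\label{XY}
|X|\le Y,\qquad Y\ge D(\lambda,\cdot)\ge\tfrac38d-(u-v).
\end{equation}
In particular $\{Y<2\ell_0\}\subset\{u-v>d/8\}$, so Lemma \ref{two} applies to all the truncations below. We put $Y=+\infty$ on $E$ and $G=|\nabla u|+|\nabla v|$. All cut-offs are supported in $B_{64R}$.

\smallskip
\textit{Step 1: Energy estimates.} For $0<\ell\le\ell_0$ and $0<\eps\le\frac14$ let
\[
\zeta=\big(\sqrt{\ell^2+\eps X^2}-Y\big)_+.
\]
By \eqref{XY}, $(\ell-Y)_+\le\zeta\le\ell$. On $\{\zeta>0\}$ we have $Y<\ell/\sqrt{1-\eps}\le(1+\eps)\ell$.

We can write $\zeta=(u-\phi(v))_+$ with $\phi$ smooth and concave and $|\phi'-\lambda|\le\alpha$. Moreover,
\[
|\phi''(v)|=\frac{\eps\alpha^2\ell^2}{(\ell^2+\eps X^2)^{3/2}}\gtrsim\frac{\eps\alpha^2}\ell\qquad\text{on }\{\zeta>0\}.
\]
On this set put $J=G^{p-2}|\nabla\zeta|^2$, with $J=0$ where $G=0$. There $|\nabla\zeta|\lesssim G$ and $G^p\lesssim J+|\nabla v|^p$. Since $\eps\alpha^2\zeta/\ell\le1$, \eqref{basic} and \eqref{strong} give
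\begin{equation}\label{star}
\int_{\{\zeta>0\}}\eta^p\Big(J+\frac{\eps\alpha^2}\ell\zeta G^p\Big)\dd\mu\lesssim\int\zeta\eta^{p-1}G^{p-2}|\nabla\zeta||\nabla\eta|\dd\mu.
\end{equation}
The left side is finite by Lemma \ref{two}(1).

If $p\ge2$, we apply Young's inequality twice and use $\zeta\le\ell$. For any $\sigma>0$ the integrand on the right is at most
\[
\sigma\eta^pJ+C_\sigma\ell\zeta(\eta G)^{p-2}|\nabla\eta|^2\le\sigma\eta^p\Big(J+\frac{\eps\alpha^2}\ell\zeta G^p\Big)+C'_\sigma(\eps\alpha^2)^{-(p-2)/2}\ell^p|\nabla\eta|^p.
\]
If $p<2$, then $G^{p-2}|\nabla\zeta|\lesssim J^{(p-1)/p}$, and the integrand is at most $\sigma\eta^pJ+C_\sigma\ell^p|\nabla\eta|^p$. In both cases we absorb the first term.

On $\{Y<(1-\eps)\ell\}$ we have $\zeta\ge\eps\ell$ and $|\nabla Y|\le|\nabla\zeta|+\alpha G$. Hence
\[
|\nabla Y|^p\lesssim J+\alpha^2G^p\quad(p\ge2),\qquad|\nabla Y|^p\lesssim\alpha^{p-2}(J+\alpha^2G^p)\quad(p<2).
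\]
For the second bound we used $|\nabla\zeta|^p=\alpha^{p-2}J^{p/2}(\alpha^2G^p)^{1-p/2}$. In both cases we arrive at
\begin{equation}\label{cacc}
\int_{\{Y<(1-\eps)\ell\}}\eta^p|\nabla Y|^p\dd\mu\lesssim\eps^{-p-2}\alpha^{-|p-2|}\ell^p\int_{\{Y<(1+\eps)\ell\}}|\nabla\eta|^p\dd\mu.
\end{equation}

\smallskip
\textit{Step 2: A density bound.} Let $\theta=|p-2|q/p$, so that $\theta<1$ by (H). We claim that there are $c,N>0$ with the following property. Let $R\le r\le2R$, $0<\eps\le\frac12$ and $0<\ell\le\ell_0/2$. If $Y<\ell$ at some point of $\Omega\cap B_r$, then
\begin{equation}\label{density}
\mu\big(\{Y<(1+\eps)\ell\}\cap B_{r+\eps R}\big)\ge c\,\eps^N\alpha^\theta\mu(B_R).
\end{equation}
Suppose that \eqref{density} fails for a small $c$ and a large $N$. We show that $Y\ge\ell$ a.e.\ in $B_r$, which contradicts the continuity of $Y$ in $\Omega$.

Let $\ell_j^+=(1+2^{-j}\eps)\ell$, and let $\ell_j^-$ be the midpoint of $\ell_{j+1}^+$ and $\ell_j^+$. We apply \eqref{cacc} between the levels $\ell_j^-$ and $\ell_j^+$. The symbol $K_j$ denotes varying quantities of the form $C(2^j/\eps)^C$. Recall that if $y_{j+1}\le Kb^jy_j^{1+\sigma}$ with $b>1$, and $y_0\le K^{-1/\sigma}b^{-1/\sigma^2}$, then $y_j\le b^{-j/\sigma}y_0$.

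In case (a), put $r_j=r+2^{-j}\eps R$ and $y_j=\mu(\{Y<\ell_j^+\}\cap B_{r_j})/\mu(B_R)$. Apply \eqref{sobolev} and \eqref{cacc} to $\eta(\ell_j^--Y)_+$, where $\eta$ is the standard cut-off between $B_{r_{j+1}}$ and $B_{r_j}$. This gives $y_{j+1}^{1/\kappa}\le K_j\alpha^{-|p-2|}y_j$. Since $y_{j+1}\le y_j$ and $1-1/\kappa=p/q$,
\[
y_{j+1}\le K_j\alpha^{-|p-2|}y_j^{1+p/q}.
\]
Hence $y_j\to0$, as required.

In case (b), rescale so that $R=1$, $\mu(B_1)=1$ and $w\approx1$ on $\{1\le|x|\le3\}$. Let $\sigma_j(\rho)$ be the surface measure of $\{Y<\ell_j^+\}\cap\partial B_\rho$. By Chebyshev's inequality, $\sigma_0\le y_0:=Cc\,\eps^{N-1}\alpha^\theta$ on a set $T_0\subset(r,r+\eps)$ with $|T_0|\ge\eps/2$.

Suppose $\sigma_j\le y_j\le y_0$ on $T_j$. Let $T'$ be the outermost part of $T_j$ of measure $2^{-j-4}\eps$, and use \eqref{cacc} with
\[
\eta(x)=|T'\cap(|x|,\infty)|/|T'|.
\]
Remove from $T_j$ the set $T'$ and, by Chebyshev's inequality, a further set of at most the same measure. On the remaining set $T_{j+1}$,
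\[
\int_{\partial B_\rho\cap\{Y<\ell_j^-\}}|\nabla Y|^p\dd\mathcal H^{n-1}\le K_j\alpha^{-|p-2|}\ell^py_j.
\]
For $\rho\in T_{j+1}$, the function $(\ell_j^--Y)_+$ vanishes on at least half of $\partial B_\rho$. The $L^1$ Sobolev inequality on the sphere and H\"older's inequality give
\[
\sigma_{j+1}(\rho)^{1-1/q}\le K_j\alpha^{-|p-2|/p}y_j\qquad\text{whenever }\sigma_{j+1}(\rho)>0.
\]
Thus $\sigma_{j+1}\le y_{j+1}:=K_j\alpha^{-|p-2|/p}y_j^{1+1/q}$ on $T_{j+1}$. Again $y_j\le y_0$ for all $j$, and $y_j\to0$.

The set $T=\bigcap_jT_j$ has measure at least $\eps/4$, and $Y\ge\ell$ a.e.\ on $\partial B_\rho$ for $\rho\in T$. Build $\eta$ as before from $T$ in place of $T'$. Then \eqref{cacc} shows that $\eta(\ell'-Y)_+$ has zero gradient for every $\ell'<\ell$. So $Y\ge\ell$ a.e.\ in $B_r$, and \eqref{density} is proved.

\smallskip
\textit{Step 3: Finding a corner.} Let $R$ and $t$ be as in \eqref{goal}. We show that there are $\alpha_*>0$, independent of $R$ and $t$, and $\lambda\in I$ such that
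\begin{equation}\label{corner}
Y_{\lambda,\alpha_*}<2t\quad\text{at some point of }\Omega\cap B_{2R}.
\end{equation}
Put
\[
\alpha_j=2^{-j},\qquad\eps_j=\alpha_j^{(1-\theta)/(2N)},\qquad\tau_j=t\prod_{i>j}(1+\eps_i),\qquad\rho_j=R+R\sum_{i>j}\eps_i.
\]
Take $j_0$ so large that $\alpha_j\le d/16$, $\eps_j\le\frac12$, $\tau_j\le2t$ and $\rho_j\le2R$ for $j\ge j_0$. For these $j$ define the relatively open sets
\[
S_j=\{\lambda\in I:Y_{\lambda,\alpha_j}<\tau_j\text{ at some point of }\Omega\cap B_{\rho_j}\}.
\]
Let $j>j_0$. If $\lambda\in S_j$, then \eqref{density} and \eqref{XY} give
\[
\mu\big(\{x\in\Omega\cap B_{\rho_{j-1}}:D(\lambda,x)<\tau_{j-1}\}\big)\ge c\,\alpha_j^{(1+\theta)/2}\mu(B_R).
\]
On the other hand, fix $x\in\Omega\cap B_{\rho_{j-1}}$. By convexity, $\{\lambda\in\IR:D(\lambda,x)<\tau_{j-1}\}$ is an interval. Any $\lambda\in I$ lying in this interval at distance more than $\alpha_{j-1}$ from its endpoints belongs to $S_{j-1}$. So the interval meets $I\setminus S_{j-1}$ in measure at most $2\alpha_{j-1}$. Fubini's theorem and doubling now yield
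\[
|S_j\setminus S_{j-1}|\le C\alpha_j^{(1-\theta)/2}.
\]
Since $\theta<1$, we may enlarge $j_0$, independently of $R$ and $t$, so that $\sum_{j>j_0}|S_j\setminus S_{j-1}|<|I|/2$.

Because $t>t_R$, the set $S=\{\lambda\in I:m_{64R}(\lambda)-m_R(\lambda)<t\}$ has measure at least $|I|/2$. For $\lambda\in S$ there is $x\in\Omega\cap B_R$ with $D(\lambda,x)<t$. By continuity of $D(\cdot,x)$, we have $\lambda\in S_j$ for all large $j$. Therefore
\[
S\subset S_{j_0}\cup\bigcup_{j>j_0}(S_j\setminus S_{j-1}).
\]
It follows that $S_{j_0}\ne\emptyset$, which is \eqref{corner} with $\alpha_*=\alpha_{j_0}$.

\smallskip
\textit{Step 4: The capacity estimate.} Fix $\lambda$ and $\alpha=\alpha_*$ as in \eqref{corner}. Constants may now depend on $\alpha_*$. Put $Z=\sqrt{Y^2-X^2/4}$, with $Z=+\infty$ on $E$. Then $\frac{\sqrt3}2Y\le Z\le Y$, and $|\nabla Z|\le CG$ where $0<Z<\infty$.

For $\eps=\frac14$ the function $\zeta$ of Step 1 satisfies
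\[
\zeta=\frac{(\ell^2-Z^2)_+}{\sqrt{\ell^2+X^2/4}+Y}\approx(\ell-Z)_+.
\]
So \eqref{star} gives, for $0<\ell\le\ell_0$,
\begin{equation}\label{K}
\int(\ell-Z)_+\eta^pG^p\dd\mu\le C\ell\int(\ell-Z)_+\eta^{p-1}G^{p-1}|\nabla\eta|\dd\mu.
\end{equation}
Let $\hat Z=\min\{\max\{Z,t\},\ell_0/2\}$. For $0<\beta\le p-1$ put
\[
\chi=\int_t^{\ell_0}(\ell-Z)_+\ell^{-3-\beta}\dd\ell,\qquad\tilde\chi=\int_t^{\ell_0}(\ell-Z)_+\ell^{-2-\beta}\dd\ell.
\]
Then $\chi\le\hat Z^{-1-\beta}$ everywhere. Where $Z<\ell_0/2$ we have $\chi\gtrsim\hat Z^{-1-\beta}$ and $\tilde\chi\le\hat Z^{-\beta}/\beta$. Elsewhere $\tilde\chi\le\ell_0\chi=2\hat Z\chi$. Thus $\tilde\chi\le C_\beta\hat Z\chi$ everywhere. Integrating \eqref{K} against $\ell^{-3-\beta}\dd\ell$ over $(t,\ell_0)$ and using Young's inequality, we obtain
\begin{equation}\label{moser}
\int_{\{Z<\ell_0/2\}}\eta^pG^p\hat Z^{-1-\beta}\dd\mu\le C_\beta\int\hat Z^{p-1-\beta}|\nabla\eta|^p\dd\mu.
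\end{equation}

We now follow Moser's argument. By \eqref{moser} with $\beta=p-1$ and the Poincar\'e inequality, $\log\hat Z$ has uniformly bounded mean oscillation on balls in $B_{32R}$. By \eqref{corner} and \eqref{density}, $\hat Z\le3t$ on a fixed proportion of $B_{3R}$. The John--Nirenberg lemma for doubling measures \cite[Appendix II]{HKM} therefore gives $\fint_{B_{16R}}\hat Z^\tau\dd\mu\le Ct^\tau$ for some fixed $\tau>0$.

For $0<\tau<p-1$, apply \eqref{sobolev} to $\eta\hat Z^{\tau/p}$ and use \eqref{moser} with $\beta=p-1-\tau$. This raises the exponent from $\tau$ to $\kappa\tau$ on a slightly smaller ball. After finitely many steps,
\begin{equation}\label{Zharnack}
\fint_{B_{8R}}\hat Z^\tau\dd\mu\le C_\tau t^\tau\qquad(0<\tau<\kappa(p-1)).
\end{equation}
Fix $0<\beta<\min\{p,\kappa\}-1$ and let $Q=B_{4R}\cap\{Z<\ell_0/2\}$. By \eqref{moser} and \eqref{Zharnack},
\begin{align*}
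\int_QG^{p-1}\dd\mu&\le\Big(\int_QG^p\hat Z^{-1-\beta}\dd\mu\Big)^{\frac{p-1}p}\Big(\int_Q\hat Z^{(1+\beta)(p-1)}\dd\mu\Big)^{\frac1p}\\
&\le Ct^{p-1}R^{1-p}\mu(B_R).
\end{align*}
Inserting this in \eqref{K} with $\ell=\ell_0/2$ gives
\[
\int_{B_{2R}\cap\{Z<\ell_0/4\}}G^p\dd\mu\le Ct^{p-1}R^{-p}\mu(B_R).
\]
Let $\psi=\min\{1,(8Z/\ell_0-1)_+\}$. It is quasicontinuous and equals $1$ on $E$. By \eqref{Zharnack} with $\tau=p-1$, we have $\int_{B_{2R}}\psi^p\dd\mu\le Ct^{p-1}\mu(B_R)$. With the standard cut-off $\eta$ between $\overline B_R$ and $B_{2R}$,
\[
\capac(E\cap\overline B_R,B_{2R})\le\int|\nabla(\eta\psi)|^p\dd\mu\le Ct^{p-1}R^{-p}\mu(B_R).
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{integral} converges, Proposition \ref{converges} shows that $w$ is hyperbolic, that (1)--(6) all fail, and that there are infinitely many bounded solutions for every $f$. If it diverges, then (4) holds by Section \ref{sec:wiener}. Propositions \ref{diverges} and \ref{nonlinear} give (1) and (2), and they give (5) and (6) under the stated hypotheses.
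\end{proof}

It remains to treat the fundamental singularity.

\begin{proof}[Proof of Theorem \ref{singular}]
By Theorem \ref{main} there is exactly one bounded solution. We show that a second solution of size $O(\Phi)$ forces \eqref{singularsum} to converge, and that convergence produces infinitely many.

\smallskip
\textit{Step 1: An unbounded solution forces convergence.} Let $u=O(\Phi)$ be an unbounded solution. After changing signs we may assume $\sup u=\infty$. By (P2), $V=(u-\|f\|_\infty-1)_+$ extends to a non-constant $\A$-subharmonic function in $\IRn$ that vanishes q.e.\ on $E$. Summing \eqref{growth} gives
\[
\nu(B_{2^{j-1}})^{1/(p-1)}(\Phi_k-\Phi_{j-1})\lesssim M_{k+1}\qquad(k\ge j\ge1).
\]
We know that $M_k\le C\Phi_k$, $\Phi_k\to\infty$ and $\nu\ne0$. Hence $\nu(\IRn)<\infty$, and $M_k\ge C^{-1}\Phi_k$ for large $k$. Lemma \ref{ladder} now gives $\Phi_k^{p-1}c_k\le C\nu(A_k)$ for large $k$. So \eqref{singularsum} converges.

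\smallskip
\textit{Step 2: A Poincar\'e inequality.} If $\varphi\in H^{1,p}(B_{2^{k+1}})$ vanishes on $B_2$, then
\begin{equation}\label{chain}
\fint_{B_{2^{k+1}}}|\varphi|^p\dd\mu\lesssim\Phi_k^{p-1}\int_{B_{2^{k+1}}}|\nabla\varphi|^p\dd\mu.
\end{equation}
To see this, consider the balls $D_j=B(2^je_1,2^{j-1})$, $0\le j\le k$. They have bounded overlap, and consecutive ones share a ball of comparable size. By the Poincar\'e inequality, the means of $\varphi$ over $D_j$ and $D_{j+1}$ differ by at most $Ca_j^{-1/p}\|\nabla\varphi\|_{L^p(D_j\cup D_{j+1},\mu)}$. The mean over $D_0$ is zero. Summing with H\"older's inequality bounds the mean over $D_k$. The Poincar\'e inequality on $B_{2^{k+1}}$ then gives \eqref{chain}.

\smallskip
\textit{Step 3: Convergence gives an unbounded solution.} Assume that \eqref{singularsum} converges. Fix $i\ge0$, to be chosen below, and let $L=2^l$ be large. Put
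\[
V=1-s_L,\qquad m=\sup_{B_{2^{i+1}}}V,\qquad F=\nu_L(\overline B_L).
\]
Then $F>0$, because $E$ has positive capacity. For $b>0$ and $k\le l+2$, apply \eqref{chain} and \eqref{levelenergy} to $\varphi=\min\{(V-m)_+,b\}$. This gives
\[
\mu(\{V>m+b\}\cap B_{2^{k+1}})\lesssim F\Phi_k^{p-1}b^{1-p}\mu(B_{2^{k+1}}).
\]
By \eqref{localmax} with $\tau=(p-1)/2$, applied to $(V-m)_+$, we get
\begin{equation}\label{Vgrowth}
\sup_{B_{2^k}}V\lesssim m+F^{1/(p-1)}\Phi_k\qquad(k\le l+2),
\end{equation}
with a constant independent of $i$ and $L$. Together with \eqref{massupper}, this yields
\[
F\le\sum_{j\le l}\nu_L(E_j)\lesssim m^{p-1}\sum_{j\ge0}c_j+F\sum_{j>i}\Phi_j^{p-1}c_j.
\]
Choose $i$ so large that the last term can be absorbed. Then $F\le Cm^{p-1}$ with $C$ independent of $L$. In particular $m>0$.

By \eqref{Vgrowth}, $U_L=V/m$ is at most $C\Phi_k$ on $B_{2^k}$ for $k\le l+2$. By Lemma \ref{existence}(1), a subsequence converges to a solution $U\ge0$ with zero data and $U=O(\Phi)$. Since $\sup_{B_{2^{i+1}}}U_L=1$, \eqref{localmax} and dominated convergence show that $U\not\equiv0$. By Corollary \ref{comparison}, $U$ is unbounded.

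Finally, Lemma \ref{existence}(2) gives solutions $u_j$ with data $f$ and $|u_j-jU|\le\|f\|_\infty$, for $j=1,2,\dots$. They are pairwise distinct, and each is $O(\Phi)$.
\end{proof}

\end{document}
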